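# A short proof of the tight space bound for rank estimation in turnstile streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Jiang, Liu and Yu recently determined the space complexity of rank estimation in turnstile streams. We give a short, self-contained proof of their theorem, covering both bounds and all parameters. The lower bound needs no reduction from streaming algorithms to linear sketches, and one lemma about a single random item handles every error regime. The upper bounds use only elementary hashing.

## 1. Introduction

Write $[U]=\{0,\dots,U-1\}$. Logarithms are base 2 unless marked otherwise. A turnstile stream builds a vector $f\in\mathbb Z^U$, initially zero, by adding integers to its coordinates. The final vector is promised to be *legal*: $f\ge0$ and $\|f\|_1\le n$. After the stream, a query $x\in\{0,\dots,U\}$ asks for
$$R_f(x)=\sum_{u<x}f_u .$$
For each fixed stream and query, the algorithm must answer within $\varepsilon\|f\|_1$ with probability at least $2/3$. Throughout,
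$$U,n\ge2,\qquad 0<\varepsilon\le1/8,\qquad L=\log(2+\varepsilon U).$$

**Theorem 1** (Hu, Jiang, Liu and Yu [1]). *If $n\ge\log^2U$, the optimal space is $\Theta(\min\{T_1,T_2,T_3\})$ bits, where*
$$T_1=\varepsilon^{-1}L^{3/2}\log\Big(2+\frac{n\varepsilon}{\sqrt L}\Big),\qquad T_2=\varepsilon^{-2}\log U\log n,\qquad T_3=\log\binom{U+n}{n}.$$

As in [1], our upper bounds are linear sketches, and their space includes random seeds and working memory.

### Previous work

Cormode and Muthukrishnan [2] estimated ranks by sketching the masses of dyadic intervals. Luo, Wang, Yi and Cormode [3] improved this using CountSketch [4]. Bulánek, Kumar, Meka, Nelson and Sarlós [5] obtained $O(\varepsilon^{-1}\log^{3/2}U)$ words. They also proved a lower bound of $\Omega(\varepsilon^{-1}\log U)$ words for quantile queries in the usual parameter range.

The gap was closed in [1], which contains the only previous proof of Theorem 1 known to us. That proof first treats linear sketches and then applies the simulation theorem of Jiang, Liu and Yu [6].

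### What is new

Our contribution is a simpler proof, based on four changes.

1. **No simulation theorem.** We insert a large random vector and then delete all of it except $f$. A short entropy calculation (Lemma 3) replaces [6].
2. **One argument for all errors.** The proof in [1] measures the information stored about many correlated items. We measure it for one uniform item (Lemma 4) and sum over independent items. This removes the two-dimensional array of information terms and the lemma comparing its entries. It also removes the signed ranks, the random-bucket reduction for large error, the separate argument for constant error, and the cyclic packing of instances.
3. **Exact digit comparisons.** Interlacing even and odd base-4 digits removes the large alphabet and the approximation of ranks by digit comparisons.
4. **Simpler algorithms.** A small table of random signs replaces Nisan's generator. A Lipschitz sampling estimator needs no analysis of threshold decisions, weights or rounding. Expander walks are not used.

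The proof also gives a stronger lower bound.

**Theorem 2.** *Let $m=\min\{\sqrt L/\varepsilon,\ \varepsilon^{-2},\ n,\ U\}$. Rank estimation requires*
$$\Omega\big(m\,\log(2+U/m)\,\log(2+n/m)\big)$$
*bits, whether or not $n\ge\log^2U$. This holds even with free randomness, and even for streams of $O(nU^2)$ unit updates in which all insertions precede all deletions.*

Only one memory state is examined, so this is in fact a bound on two-party one-way communication. The select queries and running times studied in [1] are not part of Theorem 1, and we do not treat them.

### Ideas taken from earlier work

From [1] we keep the items that branch off a random query path, the item-by-item decomposition of conditional variance, and the use of a fresh query digit to cancel earlier items. We also keep the outline of its three algorithms. Geometric weights come from augmented-indexing arguments, as in [5]. Dark and Konrad [7] earlier bypassed the reduction to linear sketches for graph problems, using a game in which one player inserts a random input and the other deletes part of it.

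We write $e_u$ for a unit vector and $v(J)=\sum_{u\in J}v_u$, and we use $R_v$ for any real vector $v$. Sets are identified with their indicator vectors.

## 2. The lower bound

Take the median of a constant number of copies of the given algorithm, so that the failure probability is at most $\delta=10^{-6}$. Let $s$ be the space of the resulting algorithm and $\rho$ its random string.

### 2.1 A random mask

Let $N=30nU$, and let $Z$ be uniform on $\{n,\dots,n+N-1\}^U$. Insert $Z$ by unit updates in a fixed order. Let $S$ be the resulting memory state, and put $M=(\rho,S)$. Define the *view* of a vector $f$ by
$$\langle f\rangle=(M,\ Z-f).$$
Given $g$, the views $\langle f\rangle$ and $\langle f+g\rangle$ determine each other. This is the only linearity we need.

**Lemma 3.**

*(a) For every legal $f$ and every $x$, the pair $(\langle f\rangle,x)$ yields an estimate of $R_f(x)$ within $\varepsilon\|f\|_1$, except with probability $\delta$.*

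*(b) If $f$ is a random legal vector independent of $(M,Z)$, then $I(f;\langle f\rangle)\le s+1/20$.*

*Proof.* For (a), resume the algorithm from $S$, delete $Z-f\ge0$ by unit updates, and query $x$. The whole stream has length $O(nU^2)$ and final vector $f$.

For (b), note that $\rho$ is independent of $(f,Z)$ and that $Z-f\in[N+n]^U$. Hence
$$
\begin{aligned}
I(f;\langle f\rangle)&=I(f;Z-f)+I(f;S\mid\rho,Z-f)\\
&\le H(Z-f)-H(Z)+s\\
&\le U\log(1+n/N)+s\ \le\ s+1/20.\qquad\square
\end{aligned}
$$

### 2.2 Accurate ranks reveal a random item

In the next lemma, $M$ is any random variable and $Z$ is any random vector in $\mathbb R^U$, with any joint law. We still write $\langle v\rangle=(M,Z-v)$. All further random choices are independent of $(M,Z)$.

**Lemma 4.** *Let $1\le t\le d$, and let $Q\subseteq[U]$ be an interval of length $4^d$. Suppose there is an estimator that, for every $t$-element set $v\subseteq Q$ and every $x\in Q$, computes $R_v(x)$ within $\sqrt t/7$ from $(\langle v\rangle,x)$, except with probability $\delta$. Then a uniform $W\in Q$ satisfies*
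$$I(W;\langle e_W\rangle)\ge\frac{d-t+1}{10}.$$

The idea is that each digit of $W$ hidden by the view lets us add a constant to the variance of a rank. The assumed accuracy allows fewer than $t$ such digits.

*Proof.* Identify $Q$ with $[4^d]$ and write its points in base 4, most significant digit first. Let $\beta_i(y)$ be the high bit of the $i$th digit of $y$. Let $c_i(y)$ consist of the first $i-1$ digits and the parity of the $i$th digit. Reveal $W$ bit by bit, taking the parity of each digit before its high bit. The chain rule gives
$$I(W;\langle e_W\rangle)\ge\sum_{i=1}^dI_i,\qquad I_i=I\big(\beta_i(W);\langle e_W\rangle\mid c_i(W)\big).$$
It suffices to show that fewer than $t$ indices have $I_i\le1/10$. Suppose that $i_1<\dots<i_t$ all do.

Choose $X$ uniformly in $Q$. Given $X$, choose $V_1,\dots,V_t$ independently, with $V_r$ uniform among the points that share the first $i_r-1$ digits of $X$ and have the opposite parity in digit $i_r$. These points are distinct, and each is marginally uniform on $Q$. For $0\le r\le t$, put
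$$v_r=e_{V_1}+\dots+e_{V_r},\qquad O_r=(X,\langle v_r\rangle),\qquad \eta_r=v_r-\mathbb E[v_r\mid O_r],$$
and
$$P_r=\mathbb E\big[R_{\eta_r}(X)^2\big]=\mathbb E\operatorname{Var}\big(R_{v_r}(X)\mid O_r\big).$$
Then $P_0=0$. Steps 1–3 show that $P_r-P_{r-1}\ge1/20$ for each $r\ge1$. Step 4 shows that $P_t<t/20$, a contradiction.

**Step 1: the increment is a square.** Fix $r\ge1$, write $i=i_r$, and let
$$D=\eta_r-\eta_{r-1}=e_{V_r}+\mathbb E[v_{r-1}\mid O_{r-1}]-\mathbb E[v_r\mid O_r].$$
The pair $(O_{r-1},V_r)$ determines $O_r$, and hence $D$. Given $X$, the point $V_r$ is independent of $(M,Z,v_{r-1})$, so $\mathbb E[\eta_{r-1}\mid O_{r-1},V_r]=0$. Thus $R_{\eta_{r-1}}(X)$ and $R_D(X)$ are orthogonal, and
$$P_r-P_{r-1}=\mathbb E\big[R_D(X)^2\big].$$

**Step 2: compare two queries.** Let $X'$ be $X$ with the bit $\beta_i$ flipped, and let $J=[\min(X,X'),\max(X,X'))$. Given $X=x$, the law of $(M,Z,V_1,\dots,V_r)$ depends on $x$ only through $c_i(x)$. The same is therefore true of the conditional expectations defining $D$, and of the law of $D$. So $(D,X')$ has the same law as $(D,X)$, and
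$$4\,\mathbb E\big[R_D(X)^2\big]\ge\mathbb E\big[(R_D(X)-R_D(X'))^2\big]=\mathbb E\big[D(J)^2\big].$$

Every point of $J$ shares the first $i-1$ digits of $X$, so $V_1,\dots,V_{r-1}\notin J$. Write $\beta=\beta_i(V_r)$, and look at digit $i$.

- If $X,X'$ have the digits $\{0,2\}$, then $V_r$ has digit 1 or 3. It lies in $J$ exactly when $\beta=0$.
- If $X,X'$ have the digits $\{1,3\}$, then $V_r$ has digit 0 or 2. It lies in $J$ exactly when $\beta=1$.

Both $J$ and the case are determined by $X$. Hence $\eta_{r-1}(J)=0$ and $D(J)=\eta_r(J)=\pm(\beta-p)$, where $p=\mathbb E[\beta\mid O_r]$.

**Step 3: the bit $\beta$ is still hidden.** The observation $O_r$ is a function of $(X,v_{r-1},\langle e_{V_r}\rangle)$. The bit $\beta$ is uniform and independent of $c_i(V_r)$. Given $c_i(V_r)$, the pair $(X,v_{r-1})$ is independent of $(V_r,M,Z)$. Therefore
$$I(\beta;O_r)\le I\big(\beta;X,v_{r-1},\langle e_{V_r}\rangle\mid c_i(V_r)\big)=I_i\le\tfrac1{10}.$$
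Pinsker's inequality gives $2\,\mathbb E[(p-\frac12)^2]\le I(\beta;O_r)$. So
$$\mathbb E\big[(\beta-p)^2\big]=\tfrac14-\mathbb E\big[(p-\tfrac12)^2\big]\ge\tfrac15.$$
With Steps 1 and 2, this gives $P_r-P_{r-1}\ge1/20$.

**Step 4: accuracy bounds $P_t$.** Let $A=R_{v_t}(X)$, and let $A'$ be a conditionally independent copy of $A$ given $O_t$. Except with probability $2\delta$, both lie within $\sqrt t/7$ of the estimate computed from $O_t$.

Given $X$, the variable $A$ is a sum of $t$ independent bits. Thus $\mathbb E[(A-\mathbb E[A\mid X])^4]\le t/4+3t^2/16\le t^2$, and so $\mathbb E[(A-A')^4]\le16t^2$. Applying Cauchy–Schwarz on the exceptional event,
$$2P_t=\mathbb E\big[(A-A')^2\big]\le\frac{4t}{49}+4t\sqrt{2\delta}<\frac t{10}.\qquad\square$$

### 2.3 Proof of Theorem 2

Return to the pair $(M,Z)$ of Section 2.1, and assume first that $U\ge4$. We will use $k$ blocks of length $4^d$, each containing one item of each of $q$ weights.

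**Parameters.** Put
$$k=\lceil m/1200\rceil,\qquad d=\lfloor\log_4(U/k)\rfloor,\qquad t=\min\{k,\lceil d/2\rceil\},$$
$$\mu=t+k-1+k/63,\qquad q=1+\lfloor\log_{64}(n/\mu)\rfloor.$$
Either $k=t=1$ and $\mu=64/63$, or $k\le m/600$ and $\mu\le3k$. In both cases $d,q\ge1$ and $q=\Omega(\log(2+n/m))$.

We have $2+U/m\ge2^L/\sqrt L\ge2^{L/2}$ and $U/m<4^{d+1}$. Hence
$$L/2\le\log(2+U/m)\le5d.\tag{1}$$
We also have
$$\varepsilon\mu+1/63\le\sqrt t/7.\tag{2}$$
Indeed, for $k=1$ the left side is at most $8/63+1/63$. For $k\ge2$, the definition of $m$ and (1) give
$$(\varepsilon k)^2\le\min\{k/600,\ L/600^2\}\le t/600.$$
So $\varepsilon\mu\le3\varepsilon k\le\sqrt t/8$, which implies (2).

**The input.** Take disjoint intervals $Q_1<\dots<Q_k$ in $[U]$, each of length $4^d$. For $0\le j<q$ and $1\le a\le k$, choose $W_{j,a}\in Q_a$ uniformly and independently. Write $W_j=(W_{j,1},\dots,W_{j,k})$ and
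$$f^{(j)}=\sum_{h=0}^{j}64^h\sum_{a=1}^ke_{W_{h,a}}.$$
The vector $f=f^{(q-1)}$ has mass at most $64^{q-1}\mu\le n$. By Lemma 3(b) and the chain rule,
$$
\begin{aligned}
s+\tfrac1{20}&\ge\sum_jI\big(W_j;\langle f\rangle\mid W_{>j}\big)\\
&=\sum_jI\big(W_j;\langle f^{(j)}\rangle\big)\ \ge\ \sum_{j,a}I\big(W_{j,a};\langle f^{(j)}\rangle\big).
\end{aligned}\tag{3}
$$
The equality removes the known heavier items from the view; they are independent of what remains. The last inequality uses the independence of $W_{j,1},\dots,W_{j,k}$.

**Each term is large.** Fix $j$ and $a$, and put
$$w=64^j,\qquad g=f^{(j)}-we_{W_{j,a}},\qquad Z'=(Z-g)/w.$$
The pair $(M,Z')$ is independent of $W_{j,a}$. For any $v$, the pair $(M,Z'-v)$ is the view $\langle g+wv\rangle$ up to scaling.

Let $v\subseteq Q_a$ have $t$ elements, and let $x\in Q_a$. The vector $g+wv$ is legal, since its mass is at most $w\mu\le n$. Its rank is
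$$R_{g+wv}(x)=wR_v(x)+\gamma+\theta.$$
Here $\gamma$ is the mass of $g$ in the earlier blocks, which is a known constant. The term $\theta\in[0,w/63]$ comes from the lighter items in $Q_a$.

By Lemma 3(a), the pair $(M,Z'-v)$ therefore yields $R_v(x)$ within $\varepsilon\mu+1/63$, except with probability $\delta$. By (2), Lemma 4 applies to $(M,Z')$. So each term in the last sum of (3) is at least $(d-t+1)/10\ge(d+1)/20$. It follows that
$$s\ge kqd/20=\Omega\big(m\log(2+U/m)\log(2+n/m)\big).$$

If $U\in\{2,3\}$, use the same argument with $k=t=1$ and $Q_1=\{0,1\}$. Lemma 4 is then unnecessary. The estimate of $R_{e_W}(1)=1-W$ reveals $W$ except with probability $\delta$, so each term is at least $1/10$ by Fano's inequality. This gives $s\ge q/20$, as required. $\square$

### 2.4 The lower bound in Theorem 1

Whichever term attains the minimum defining $m$, Theorem 2 gives one of the three bounds.

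- If $m=\sqrt L/\varepsilon$, it gives $\Omega(T_1)$, since $\log(2+U/m)\ge L/2$.
- If $m=\varepsilon^{-2}$, then $m\le L\le\log U\le\sqrt n$, so it gives $\Omega(T_2)$.
- If $m=\min\{n,U\}$, it gives $\Omega(T_3)$, since $\binom{U+n}{n}=\binom{U+n}{m}\le(e(U+n)/m)^m$.

## 3. The upper bounds

Write $F=\|f\|_1$ for the final mass. We use the standard fact that a pairwise independent uniform hash function from $a$ bits to $c$ bits can be stored and evaluated in $O(a+c)$ bits.

### 3.1 Space $O(T_3)$

We use a polynomial fingerprint, as in [1].

**Lemma 5.** *Let $N,B\ge1$. Suppose $z\in\mathbb Z^N$ receives turnstile updates and ends with $\|z\|_1\le B$. A linear sketch recovers $z$ with probability at least $0.99$ in $O(\log\binom{N+B}{B})$ bits.*

*Proof.* Each candidate for $z$ is a difference of two nonnegative vectors of mass at most $B$. So there are at most $K=\binom{N+B}{B}^2$ candidates. Take a prime $100NK<p\le200NK$ and a uniform $\alpha\in\mathbb F_p$, and maintain $\sum_jz_j\alpha^j\bmod p$.

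Since $p>2B$, distinct candidates give distinct polynomials of degree less than $N$. The probability that some wrong candidate matches is at most $KN/p<0.01$.

To decode, try the candidates one at a time. Store a candidate as the lexicographic indices of its two nonnegative parts, from which any coordinate can be computed using binomial coefficients. This takes $O(\log K)$ bits, as does finding $p$ by trial division. $\square$

Taking $z=f$ gives space $O(T_3)$.

### 3.2 Space $O(T_1)$

We use a dyadic CountSketch [3] on the lowest levels, as in [1], with the median-of-three variance bound of Larsen, Pagh and Tětek [8]. The splitting of the error below follows [1]. The simplification is that a table of $b$ random signs per row suffices.

Let $\ell=\lceil L\rceil$, and let $b$ be the least power of two with $b\ge10\sqrt\ell/\varepsilon$. A *level-$j$ interval* has the form $[a2^j,(a+1)2^j)$ and meets $[U]$. Every prefix is a disjoint union of level-$\ell$ intervals and at most one interval from each lower level.

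**The sketch.** There are at most $\lceil1/\varepsilon\rceil\le b$ intervals of level $\ell$. Keep a counter for the mass of each.

For $r=1,2,3$, independently choose a pairwise independent hash $(h_r,g_r)$ from intervals to $[b]\times[b]$. For each $0\le j<\ell$ and each $r$, store an independent uniform sign table $\sigma_{j,r}\in\{\pm1\}^b$, and define the counters
$$C_{j,r}[c]=\sum_{J\text{ of level }j:\ h_r(J)=c}\sigma_{j,r}[g_r(J)]\,f(J),\qquad c\in[b].$$
Estimate the mass of a level-$j$ interval $J$ by the median over $r$ of $\sigma_{j,r}[g_r(J)]\,C_{j,r}[h_r(J)]$. Answer a query by summing over the decomposition of its prefix.

**Error.** Fix an interval $J$ of level $j<\ell$ in the decomposition. The error in row $r$ comes from other intervals with the same $h_r$-value. Write it as $Y_r+Y_r'$, where $Y_r'$ collects those that also have the same $g_r$-value. Then
$$\mathbb E|Y_r|\le F/b,\qquad \mathbb E|Y_r'|\le F/b^2.$$
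The error of the median differs from $\xi_J=\operatorname{median}(Y_1,Y_2,Y_3)$ by at most $\sum_r|Y_r'|$. Two of the three independent variables $|Y_r|$ are at least $|\xi_J|$, so
$$\mathbb E[\xi_J^2]\le\mathbb E\big[|Y_1Y_2|+|Y_1Y_3|+|Y_2Y_3|\big]\le3F^2/b^2.$$

Given the hashes, flipping the three signs $\sigma_{j,r}[g_r(J)]$ negates $\xi_J$ and changes no other level. The variables $\xi_J$ in the decomposition are therefore orthogonal. The expected absolute error of the answer is at most
$$\sqrt{3\ell}\,F/b+3\ell F/b^2\le\varepsilon F/5.$$
By Markov's inequality, the query fails with probability at most $1/5$.

**Space.** The counters form an integer vector of dimension at most $(3\ell+1)b$ and final $\ell_1$ norm at most $(3\ell+1)n$. Maintain this vector by Lemma 5. This adds $0.01$ to the failure probability and takes
$$O\big(\ell b\log(2+n/b)\big)=O(T_1)$$
bits. The hashes and signs take $O(\log U+\ell b)=O(\ell b)$ bits, because $\log U\le L+\log(1/\varepsilon)$.

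### 3.3 Space $O(T_2)$

If $\varepsilon^{-2}>\log U$, then $T_1=O(T_2)$ and Section 3.2 suffices. So assume $\varepsilon^{-2}\le\log U\le\sqrt n$. Keep a counter for $F$, and answer 0 if $F=0$.

We rescale coordinates at random, as in priority sampling [9] and precision sampling [10]. As in [1], a coarse sketch locates the large coordinates and a fine sketch measures them.

**An unbiased Lipschitz estimator.** Let $k$ be the least power of two with $k\ge400\varepsilon^{-2}$. For $i=(u,r)\in[U]\times[k]$, choose pairwise independent multipliers $a_i$ with
$$\Pr[a_i=2^j]=2^{-j}\quad\text{for }1\le j\le\lceil\log4n\rceil,$$
and $a_i=0$ otherwise. To generate them, let $j$ be the position of the first 1 in a hash of $i$ with $\lceil\log4n\rceil$ bits. Put $p_i=a_if_u$, which is linear in $f$.

At query time, define the tent function
$$\phi(y)=\max\big\{0,\ \min\{2(y-F),\ 4F-y\}\big\}.$$
It is 2-Lipschitz, takes values in $[0,2F]$, and vanishes outside $(F,4F)$.

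If $f_u>0$, let $j$ satisfy $F<2^jf_u\le2F$. Then $j\ge1$ and $2^{j+1}\le4n$. Only the multipliers $2^j$ and $2^{j+1}$ contribute, so
$$\mathbb E\,\phi(p_i)=2^{-j}\cdot2(2^jf_u-F)+2^{-j-1}(4F-2^{j+1}f_u)=f_u.$$
Also $\mathbb E[\phi(p_i)^2]\le2Ff_u$. Hence
$$A=\frac1k\sum_{i=(u,r):\ u<x}\phi(p_i)$$
has mean $R_f(x)$ and variance at most $2F^2/k$. By Chebyshev's inequality, $|A-R_f(x)|\le\varepsilon F/2$ except with probability $0.02$. It remains to approximate $A$.

**Few coordinates are large.** Since $\Pr[p_i>y]\le2f_u/y$,
$$\mathbb E\big[\min\{p_i,F\}^2\big]=\int_0^F2y\Pr[p_i>y]\,dy\le4Ff_u.$$
Thus $\sum_i\min\{p_i,F\}^2\le100kF^2$ except with probability $0.04$. Fix such a vector $p$. Call $i$ *heavy* if $p_i\ge F/2$, and *light* otherwise. There are at most $400k$ heavy indices, and the squares of the light entries sum to at most $100kF^2$.

**Two CountSketches.** A CountSketch row of width $b$ uses a pairwise independent hash $h$ into $[b]$ and, independently, pairwise independent signs $\sigma$. It keeps the $b$ counters $\sum_{h(i')=c}\sigma(i')p_{i'}$, and estimates $p_i$ by $\sigma(i)$ times counter $h(i)$. For each fixed $i$:

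- Another heavy index shares its counter with probability at most $400k/b$.
- The error $\lambda_i$ caused by the other light indices has $\mathbb E[\lambda_i^2]\le100kF^2/b$, since the cross terms have mean zero.

The *coarse* sketch has $O(\log(kU))$ independent rows of width $2^{15}k$. For a fixed $i$, each row errs by more than $F/4$ with probability at most $2000/2^{15}<1/16$. By a Chernoff bound and a union bound, the medians $\widetilde p_i$ are all within $F/4$ of $p_i$, except with probability $0.01$. In that case, the set $G=\{i:\widetilde p_i\ge3F/4\}$ contains every $i$ with $\phi(p_i)\ne0$, and contains only heavy indices.

The *fine* sketch is one independent row of width $2^{24}k^2$, with estimates $\bar p_i$. Except with probability $0.005$, no two heavy indices collide in it. We answer
$$\widehat A=\frac1k\sum_{i=(u,r)\in G:\ u<x}\phi(\bar p_i),$$
computed by scanning the indices one at a time. On the events above,
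$$|\widehat A-A|\le\frac2k\sum_{i\text{ heavy}}|\lambda_i|,$$
where $\lambda_i$ refers to the fine row. The expectation of the right side over that row is at most
$$800\sqrt{\frac{100kF^2}{2^{24}k^2}}\le\frac{2F}{\sqrt k}\le\frac{\varepsilon F}{10}.$$
So it exceeds $\varepsilon F/2$ with probability at most $0.2$. The total failure probability is at most $0.02+0.04+0.01+0.005+0.2<1/3$.

**Space.** Since $k=O(\log U)$, there are $O(k\log U+k^2)=O(k\log U)$ counters. Their final absolute values are at most $8kn^2$, so we keep them modulo $16kn^2+1$, using $O(\log n)$ bits each. The seeds for the multipliers and the fine row take $O(\log(nU))$ bits.

Each coarse row needs only $O(\log n)$ seed bits if it first shortens the indices. Read an index as a binary polynomial of degree $O(\log U)$, and evaluate it at a random point of a binary field, chosen independently for each row. The support of $p$ has at most $kn$ elements, and two distinct indices collide at $O(\log U)$ field points. So a field of size $n^{O(1)}$ makes this map injective on $\operatorname{supp}(p)\cup\{i\}$ with probability at least $15/16$, for each fixed $i$.

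Apply the row's hash and signs to the shortened indices. When the map is injective on this set, the analysis for $i$ is unchanged. Each row therefore fails for $i$ with probability at most $1/8$, which still suffices for the Chernoff bound.

The total space is $O(k\log U\log n)=O(T_2)$. This completes the proof of Theorem 1. $\square$
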